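\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}[1][Proof]{\noindent{\it #1.}}{\nopagebreak\hfill\rule{2mm}{2mm}\medskip}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\H{{\cal H}}
\def\K{{\cal K}}
\def\NN{{\cal N}}
\def\eps{\varepsilon}
\def\Mat{{\rm Mat}}
\def\rank{{\rm rank}\,}
\def\Tr{{\rm Tr}}

\begin{document}

\title{\bf The variational principle for C$^*$-dynamical systems with and without locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neshveyev and St{\o}rmer proved the variational principle for
asymptotically abelian systems $(A,\alpha)$ whose local operators
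generate finite dimensional algebras and commute with their distant
translates. We remove the finite dimensionality. The principle holds
whenever $A$ is exact and the past and the future of the local operators
are in spatial tensor position. For nuclear $A$ locality alone suffices
if $A$ is simple, or has a faithful trace, or is of type~I. We then show
that the principle is false for general asymptotically abelian systems,
even on a simple AF-algebra. If the commutators in the theorem of
Neshveyev and St{\o}rmer are only required to tend to zero, the
topological entropy can take any positive value while the only invariant
state has entropy zero. The principle is also false for general exact
systems with locality.
\end{abstract}

\section{Introduction}

Let $\alpha$ be an automorphism of a unital C$^*$-algebra $A$ and
$H\in A_{sa}$. The variational principle is the equality
\begin{equation}\label{VP}
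P_\alpha(H)=\sup_\phi(h_\phi(\alpha)-\phi(H)).
\end{equation}
Here $P_\alpha$ is the pressure, $h_\phi(\alpha)$ is the
Connes-Narnhofer-Thirring entropy \cite{CNT}, and $\phi$ runs over the
invariant states. For $H=0$ it says that the topological entropy
$ht(\alpha)$ of Voiculescu \cite{V} and Brown \cite{B} is the supremum of
the entropies $h_\phi(\alpha)$. It is classical for abelian $A$, see
\cite{W}, and is due to Moriya \cite{M} for spin lattice systems. It fails
for certain binary shifts, which are far from asymptotically abelian
\cite{NST}.

Neshveyev and St{\o}rmer \cite[Theorem~3.2]{NS}, see also \cite{NS2},
proved (\ref{VP}) for separable $A$ with a dense invariant
$*$-subalgebra $\A$ such that for all $a,b\in\A$
\begin{itemize}
\item[(F)] the C$^*$-algebra generated by $a$ and $b$ is finite dimensional;
\item[(L)] $[\alpha^j(a),b]=0$ for all sufficiently large $|j|$.
\end{itemize}
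Kerr and Pinzari \cite{KP} extended the pressure to exact algebras and
proved the inequality `$\ge$' in that generality. They also obtained
equality for a class of Cuntz-Krieger type systems and diagonal
potentials. Kerr's thesis \cite{K} contains a variational principle for
certain asymptotically abelian automorphisms as well; we have not been
able to consult it, and make no comparison with it.

Two questions are suggested by the theorem of \cite{NS}. Is (F) needed?
And can (L) be weakened to asymptotic abelianness, that is, to
$\|[\alpha^j(a),b]\|\to0$? The last example of \cite{NS} shows that (L)
matters for the KMS-property of equilibrium states, but there
$ht(\alpha)=0$, so (\ref{VP}) holds for $H=0$.

Section~\ref{s2} contains the definitions and a lower bound for the
entropy. In Section~\ref{s3} we prove (\ref{VP}) for exact $A$, with (F)
replaced by the condition that the commuting algebras provided by (L) are
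in spatial tensor position. For nuclear $A$ it follows that (L) alone
implies (\ref{VP}) in each of the following cases: the local algebras are
nuclear, the traces separate the points of $A_+$, there are no traces, or
there are no nontrivial invariant ideals. So for simple nuclear algebras
(F) can just be deleted. The first case contains the theorem of
\cite{NS}, all type I systems satisfying (L), and the classical theorem
for homeomorphisms. The second contains, for instance, the C$^*$-algebra of
any amenable group with an automorphism satisfying (L).

In Section~\ref{s4} we answer the second question in the negative. For
each $h\in(0,\infty]$ we construct a system satisfying (F), with
commutators of size $O(\sqrt{\log|j|/|j|})$, such that $ht(\alpha)=h$
and the only invariant state has entropy zero. A second asymptotically
abelian counterexample lives on a simple AF-algebra and has a faithful
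invariant trace. We also give a counterexample which is exact and
satisfies (L), so the hypothesis on tensor products in Section~\ref{s3}
cannot be omitted.

We do not know whether (L) implies (\ref{VP}) for {\it every} nuclear
algebra. Nor do we know whether a faster decay of the commutators, such as
summability, can replace (L). The results of \cite{NS} on KMS-states are
not considered here.

\section{Pressure}\label{s2}

Throughout, $A\subset B(\H)$ is a unital exact C$^*$-algebra, and we may
assume that $\alpha$ is implemented by a unitary $U$. Representations are
unital and nonzero, $\otimes$ is the spatial tensor product, and u.c.p.\
means unital completely positive. We use standard facts on exactness and
nuclearity from \cite{BO}. Put $H^{(n)}=\sum_{j=0}^{n-1}\alpha^j(H)$.

For a finite set $\omega\subset A$ and $\delta>0$ let
$$
P(H,\omega;\delta)=\inf\log\Tr_B(e^{-\rho(H)}).
$$
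The infimum is over finite dimensional C$^*$-algebras $B$ and u.c.p.\ maps
$\rho\colon A\to B$, $\psi\colon B\to B(\H)$ with
$\|\psi\rho(a)-a\|<\delta$ for $a\in\omega$. The trace $\Tr_B$ equals $1$
on minimal projections, and $\rank B=\Tr_B(1)$. Set
$$
P_\alpha(H,\omega;\delta)=\limsup_{n\to\infty}\frac1n
P\Big(H^{(n)},\bigcup_{j=0}^{n-1}\alpha^j(\omega);\delta\Big),\qquad
P_\alpha(H)=\sup_{\omega,\delta}P_\alpha(H,\omega;\delta),
$$
and $ht(\alpha)=P_\alpha(0)$. Denote the right hand side of (\ref{VP}) by
$Q_\alpha(H)$. We shall use the Peierls-Bogoliubov inequality
$|\log\Tr\,e^{-K}-\log\Tr\,e^{-K'}|\le\|K-K'\|$ and the following facts
from \cite{KP}, where the opposite sign convention is used.
\begin{itemize}
\item[(P1)] By Arveson's extension theorem, $P(H,\omega;\delta)$ can be
computed in any faithful representation of any unital C$^*$-subalgebra
containing $H$ and $\omega$. For nuclear $A$ one may require
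$\psi(B)\subset A$ without changing $P_\alpha$, which is then the pressure
of \cite{NS} (Propositions 2.1 and 2.2).
\item[(P2)] $P_\alpha(H)\le P_\alpha(K)+\|H-K\|$, and it suffices to take
$\omega$ in a set with dense linear span (Propositions 3.1 and 3.4).
\item[(P3)] $P_\alpha(H)\ge Q_\alpha(H)$ (Propositions 4.10 and 4.14).
\end{itemize}

Recall the definition of $h_\phi(\alpha)$. Let $\gamma$ be a u.c.p.\ map
from a finite dimensional C$^*$-algebra into $A$. Consider a finite convex
decomposition $\phi=\sum_vp_v\phi_v$ indexed by words
$v=(v_0,\dots,v_{N-1})$, and let $V$ be a random word with law $p$. Let
$p^i_x$ be the probability that $V_i=x$, and $\phi^i_x$ the mean of
$\phi_V$ given $V_i=x$. Writing $S$ for Shannon entropy and
$S(\cdot\|\cdot)$ for relative entropy, form
\begin{equation}\label{cnt}
S(V)-\sum_iS(V_i)+\sum_{i,x}p^i_x\,
S(\phi^i_x\circ\alpha^i\circ\gamma\,\|\,\phi\circ\gamma).
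\end{equation}
Take the supremum over decompositions, divide by $N$, let $N\to\infty$,
and take the supremum over $\gamma$. The result is $h_\phi(\alpha)$. In
particular, a pure invariant state has entropy zero.

The following lemma combines Misiurewicz's proof of the classical
variational principle with the stationary couplings of Sauvageot and
Thouvenot \cite{ST}. For $k\ge2$ let $\eta_k$ be the entropy of the
distribution $(1/k,1-1/k)$.

\begin{lemma}\label{lower}
Let $k\ge2$, let $(e_x)_{x\in F}$ be a finite family in $A_+$ with
$\sum_xe_x\le1$, and put $F_*=F\sqcup\{*\}$. Suppose that for infinitely
many $n$ we are given a nonempty set $W_n\subset F_*^n$ and states
$\phi_w$, $w\in W_n$, such that $\phi_w(\alpha^{jk}(e_{w_j}))=1$ whenever
$0\le j<n$ and $w_j\in F$. Then
$$
\limsup_n\frac1{nk}\log\sum_{w\in W_n}e^{-\phi_w(H^{(nk)})}
\le Q_\alpha(H)+\eta_k .
$$
\end{lemma}

\begin{proof}
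Let $p^{(n)}$ be the probability distribution on $W_n$ proportional to
$e^{-\phi_w(H^{(nk)})}$. The logarithm above equals
$S(p^{(n)})-\sum_wp^{(n)}_w\phi_w(H^{(nk)})$. Let $\tilde w\in F_*^\Z$ have
the letter $w_j$ at the place $jk$, $0\le j<n$, and $*$ elsewhere. With $T$
the left shift, define states on $A\otimes C(F_*^\Z)$ by
$$
\Lambda_n(a\otimes f)=\frac1{nk}\sum_{i=0}^{nk-1}\sum_w
p^{(n)}_w\phi_w(\alpha^i(a))f(T^i\tilde w).
$$
Pass to a subnet along which the upper limit is attained and
$\Lambda_n\to\Lambda$. Then
$\Lambda(\alpha(a)\otimes f\circ T)=\Lambda(a\otimes f)$. Let $\phi$ and
$\mu$ be the marginals of $\Lambda$. By Misiurewicz's argument
\cite[proof of Theorem~8.6]{W},
$h_\mu(T)\ge\limsup S(p^{(n)})/nk$ along the subnet. So the upper limit
in the lemma is at most $h_\mu(T)-\phi(H)$.

Put $e_*=1-\sum_{x\in F}e_x$, and let $\gamma\colon\C^{F_*}\to A$ send the
minimal projections to the $e_x$. Decompose $\phi$ by conditioning
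$\Lambda$ on the coordinates $V_0,\dots,V_{N-1}$ of $F_*^\Z$. Then
(\ref{cnt}) equals $S(V_0,\dots,V_{N-1})-NS(V_0|Y)$, where the pair
$(V_0,Y)$ takes the value $(x,y)$ with probability
$\Lambda(e_y\otimes1_{\{V_0=x\}})$. By construction $V_0\in F$ with
probability at most $1/k$, and on this event $Y=V_0$ almost surely. Hence
$S(V_0|Y)\le\eta_k$, and $h_\phi(\alpha)\ge h_\mu(T)-\eta_k$.
\end{proof}

\section{The variational principle}\label{s3}

\begin{definition}\label{local}
\rm The system $(A,\alpha)$ has {\it locality} if there is a dense
invariant unital $*$-subalgebra $\A$ satisfying (L). For a finite set
$\omega\subset\A_{sa}$ and $p\in\N$ put
$$
A_-=C^*(1,\alpha^j(\omega):j\le0),\qquad
A_+=C^*(1,\alpha^j(\omega):j\ge p).
$$
These algebras commute for large $p$. The locality is {\it spatial} if
for each $\omega$ there is $p$ such that multiplication extends to a
$*$-homomorphism $A_-\otimes A_+\to A$.
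\end{definition}

\begin{theorem}\label{main}
Let $A$ be a unital exact C$^*$-algebra, and suppose $(A,\alpha)$ has
spatial locality. Then for every $H\in A_{sa}$
$$
P_\alpha(H)=\sup_\phi(h_\phi(\alpha)-\phi(H)).
$$
In particular, $ht(\alpha)=\sup_\phi h_\phi(\alpha)$.
\end{theorem}

As in \cite{NS} we cut $\Z$ into long commuting blocks. The algebra $M$ of
a block is now infinite dimensional, and we treat its representations in
two ways. Those of small dimension are approximated accurately, by matrix
algebras whose basis vectors can be told apart by one measurement in $M$.
For the others a crude approximation is enough, because they carry so many
distinguishable states that Lemma~\ref{lower} pays for it. We begin with
the crude approximation, which must be uniform over all representations.

\begin{lemma}\label{crude}
Let $M$ be a unital exact C$^*$-algebra, $\omega\subset M_{sa}$ a finite
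set and $\eps>0$. There are a finite set $R$, integers $d_r$ and
self-adjoint matrices $a_r\in\Mat_{d_r}$ $(r\in R,\ a\in\omega)$ with the
following property. For every representation $\sigma$ of $M$ there are
$r=r(\sigma)\in R$ and u.c.p.\ maps $\rho\colon\sigma(M)\to\Mat_{d_r}$,
$\psi\colon\Mat_{d_r}\to B(\H_\sigma)$ such that
$$
\|\rho(\sigma(a))-a_r\|<\eps,\qquad\|\psi(a_r)-\sigma(a)\|<\eps
\qquad(a\in\omega).
$$
\end{lemma}

\begin{proof}
Otherwise there is a net of representations $\sigma_\nu$ for which every
given tuple of matrices eventually fails. Take limits along an ultrafilter
refining the net, and let $\sigma$ be the resulting homomorphism of $M$
into the norm ultraproduct of the algebras $B(\H_{\sigma_\nu})$. Exact
algebras are locally reflexive, so the quotient map $M\to\sigma(M)$ has a
u.c.p.\ section $s$ on the span of $1$ and $\sigma(\omega)$, see
\cite[Chapter~9]{BO}. Let $E$ be the range of $s$ and
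$\bar a=s(\sigma(a))$. Then $\|\sigma_\nu(\bar a-a)\|\to0$, and $\sigma$
is completely isometric on $E$.

Let $M\subset B(\K)$. By exactness there are u.c.p.\ maps
$\rho_0\colon M\to\Mat_d$ and $\psi_0\colon\Mat_d\to B(\K)$ with
$\|\psi_0\rho_0(\bar a)-\bar a\|<\eps/2$ for $a\in\omega$. We show that the
tuple $(\rho_0(\bar a))_a$ works for almost all $\nu$, which is a
contradiction.

For $\psi$ take the composition of $\psi_0$ with a u.c.p.\ extension of
$\sigma_\nu$ to $B(\K)$. To get $\rho$, regard $\rho_0|_E$ as a state on
the finite dimensional operator system $\Mat_d(E)$. As $\sigma_\nu$ is
asymptotically isometric on $\Mat_d(E)$, this state defines unital
self-adjoint functionals on $\Mat_d(\sigma_\nu(E))$ with norms tending
to $1$. Extend them to self-adjoint functionals on $\Mat_d(\sigma_\nu(M))$
with the same norms. Their negative parts tend to $0$. So their positive
parts correspond to completely positive maps
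$\rho_\nu\colon\sigma_\nu(M)\to\Mat_d$ with $\rho_\nu\sigma_\nu\to\rho_0$
on $E$. It remains to conjugate $\rho_\nu$ by $\rho_\nu(1)^{-1/2}$.
\end{proof}

Now fix a unital C$^*$-algebra $M$, a finite set $\omega\subset M_{sa}$,
an element $K\in\omega$, and numbers $D\in\N$, $\eps>0$. A {\it chart}
consists of
\begin{itemize}
\item a finite set $I$ and, for $i\in I$, a completely positive map
$\psi_i\colon\Mat_{d_i}\to M$ and self-adjoint matrices
$a_i\in\Mat_{d_i}$ $(a\in\omega)$, with $K_i$ diagonal and
$h:=\sum_i\psi_i(1)\le1$;
\item elements $e_x\in M_+$ with $\sum_xe_x\le1$, indexed by
$F=\{(i,s):i\in I,\ 1\le s\le d_i\}\sqcup\{1,\dots,D\}$;
\item a positive contraction $u\in M$.
\end{itemize}
These are required to satisfy, for every representation $\sigma$ of $M$:
\begin{itemize}
\item[(a)] if $\sigma\circ\psi_i\ne0$, there is an isometry
$V\colon\C^{d_i}\to\H_\sigma$ such that $\|V^*\sigma(a)V-a_i\|\le\eps$ for
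$a\in\omega$, and $\sigma(e_{i,s})$ fixes the image of the $s$-th basis
vector for each $s$;
\item[(b)] if $\sigma(u)\ne0$, each of $\sigma(e_1),\dots,\sigma(e_D)$
fixes a unit vector.
\end{itemize}
The {\it defect} of the chart is the positive element
$$
c=(1-u)b(1-u),\qquad\mbox{where}\quad
b=1-h+\sum_{a\in\omega}\Big(a-\sum_i\psi_i(a_i)\Big)^2 .
$$

The proof of the next lemma follows the pattern of the approximation
theorem of Hirshberg, Kirchberg and White \cite{HKW}: lift matrix units
from a weak closure, and then take convex combinations.

\begin{lemma}\label{charts}
There are finitely many charts, indexed by $l$, and weights $\lambda_l\ge0$
with $\sum_l\lambda_l=1$ such that $\|\sum_l\lambda_lc_l\|<\eps^2$. If $M$
has no finite dimensional representations, the charts can be chosen with
$I=\emptyset$.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem it suffices to find, for each state $\phi$ on
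$M$, a chart with $\phi(c)<\eps^2$. Let $\pi$ be the GNS-representation
and $\NN=\pi(M)''$, and denote the vector state on $\NN$ also by $\phi$.
Put $\kappa=\min(1/2,\eps^2/4D^2)$, and choose $\eps_1>0$ with
$|\omega|D^2\eps_1^2\le\kappa/2$.

Let $z\in\NN$ be the sum of the central projections of type I$_d$, $d<D$.
It is zero if $M$ has no finite dimensional representations. The algebra
$\NN z$ is a finite sum of matrix algebras over abelian von Neumann
algebras. So $z$ is a sum of finitely many central projections $z_i$,
$i\in I$, for which there are matrix units
$(f^i_{st})_{s,t\le d_i}$ with unit $z_i$ and self-adjoint matrices $a_i$
such that $d_i<D$ and
$$
\Big\|\pi(a)z_i-\sum_{s,t}(a_i)_{st}f^i_{st}\Big\|\le\eps_1
\qquad(a\in\omega).
$$
We may choose the matrix units so that $K_i$ is diagonal. The algebra
$\NN(1-z)$ contains matrix units $(f^\infty_{st})_{s,t\le D}$ such that
$f^\infty_{11}$ has central support $1-z$; they are zero if $z=1$.

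All these matrix units define a homomorphism $\theta$ of
$B=\bigoplus_i\Mat_{d_i}\oplus\Mat_D$ into $\NN$. By \cite[Lemma~1.1]{HKW},
$\theta$ is the pointwise strong$^*$ limit of a net of contractive order
zero maps into $\pi(M)$. These lift to $M$, since the cone over $B$ is
projective. Thus there is a net of homomorphisms
$\Theta\colon C_0(0,1]\otimes B\to M$ with
$\pi\Theta(g\otimes y)\to g(1)\theta(y)$ strongly$^*$. We suppress the
index of the net.

Choose $g_0,g_1\in C_0(0,1]$ with values in $[0,1]$, $g_0g_1=g_1$ and
$g_1(1)=1$. For $i\in I\cup\{\infty\}$ let $E^i_{st}$ be the matrix units
of $B$, and put
$$
e_{i,s}=\Theta(g_0\otimes E^i_{ss}),\qquad
x_{is}=\Theta(g_1\otimes E^i_{s1}),\qquad k_i=x_{i1}^*x_{i1},
$$
and $e_t=e_{\infty,t}$. Then $\sum e_{i,s}\le1$, $\sum x_{is}x_{is}^*\le1$,
$e_{i,s}x_{is}=x_{is}$ and $x_{is}^*x_{it}=\delta_{st}k_i$. For $i\in I$ put
$$
w_i=1-k_i+\sum_{a\in\omega}\sum_{s,t}|x_{is}^*ax_{it}-(a_i)_{st}k_i|^2 .
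$$
Then $\pi(w_i)$ converges strongly to $1-f^i_{11}+r_i$, where
$0\le r_i\le(\kappa/2)f^i_{11}$. Let $g\colon[0,\infty)\to[0,1]$ be
continuous, equal to $1$ on $[0,\kappa/2]$ and to $0$ on
$[\kappa,\infty)$. Define
$$
y_{is}=x_{is}g(w_i),\qquad\psi_i(y)=\sum_{s,t}y_{st}\,y_{is}y_{it}^*
\quad\mbox{for }y=(y_{st})\in\Mat_{d_i}.
$$
Then $h\le1$, and $\pi(y_{is})\to f^i_{s1}$ strongly$^*$.

If $\sigma\circ\psi_i\ne0$, then $\sigma(g(w_i))\ne0$, so there is a unit
vector $\xi$ with $(\sigma(w_i)\xi,\xi)\le\kappa$. In particular
$(\sigma(k_i)\xi,\xi)\ge1/2$. The vectors
$\sigma(x_{is})\xi/(\sigma(k_i)\xi,\xi)^{1/2}$ are orthonormal and define
an isometry $V$. The entries of $V^*\sigma(a)V-a_i$ have modulus at most
$2\sqrt\kappa\le\eps/D$. This proves (a).

Let $J$ be the closed ideal of $M$ generated by $x_{\infty1}$. Any positive
contraction $u\in J$ satisfies (b). Indeed, if $\sigma(u)\ne0$, then all
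$\sigma(x_{\infty t})$ are nonzero, and $\sigma(e_t)$ fixes the range of
$\sigma(x_{\infty t})$.

Let $q\in\NN$ be the central projection supporting $\pi(J)$. As $u$ runs
through an approximate unit of $J$, the number $\phi(c)$ tends to
$$
\phi((1-q)\pi(b))\le\phi(z\pi(b))+\|b\|\,\phi((1-z)(1-q)).
$$
Along the net $\|b\|$ is bounded, and
$\limsup\phi(z\pi(b))\le|\omega|\eps_1^2<\eps^2$. Moreover
$(1-q)f^\infty_{11}=(1-q)(f^\infty_{11}-\pi(x_{\infty1}))\to0$ strongly.
So every weak limit point of $1-q$ is a central element annihilating
$f^\infty_{11}$, hence annihilating $1-z$. Thus $\phi((1-z)(1-q))\to0$, and
we can achieve $\phi(c)<\eps^2$.
\end{proof}

Let now $M\subset A$ be a unital C$^*$-subalgebra and $\beta$ a power of
$\alpha$ such that the algebras $\beta^j(M)$ commute with each other. Put
$M_n=\bigvee_{j=0}^{n-1}\beta^j(M)$. Call a tuple
$\vec\sigma=(\sigma_0,\dots,\sigma_{n-1})$ of representations of $M$
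{\it admissible} if
$\prod_j\beta^j(x_j)\mapsto\bigotimes_j\sigma_j(x_j)$ defines a
representation of $M_n$.

\begin{lemma}\label{product}
If $\pi$ is an irreducible representation of $M_n$, then the tuple of the
representations $\sigma_j=\pi\circ\beta^j|_M$ is admissible. If
$\bigotimes_jx_j\mapsto\prod_j\beta^j(x_j)$ is continuous on
$M^{\otimes n}$, then the direct sum of the representations of $M_n$
defined by these tuples is faithful.
\end{lemma}

\begin{proof}
The algebras $\sigma_j(M)''$ are commuting factors, so multiplication is
injective on their algebraic tensor product. It therefore defines a
C$^*$-norm on the algebraic tensor product of the $\sigma_j(M)$, and this
norm dominates the spatial one. This gives the first claim. Under the
continuity assumption $\pi$ is a representation of $M^{\otimes n}$. As $M$
and its quotients are exact, the kernel of
$M^{\otimes n}\to\bigotimes_j\sigma_j(M)$ is generated by the kernels of
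the $\sigma_j$, so $\pi$ vanishes on it. Hence $\pi$ and
$\bigotimes_j\sigma_j$ have the same kernel.
\end{proof}

We can now estimate the pressure of the blocks. Assume the locality is
spatial. Let $\omega_0\subset\A_{sa}$ be finite, $H\in\omega_0$, and let $p$
correspond to $\omega_0$ as in Definition~\ref{local}. For $k>p$ put
$$
\beta=\alpha^k,\qquad K=H^{(k-p+1)},\qquad
\omega=\{K\}\cup\bigcup_{i=0}^{k-p}\alpha^i(\omega_0),\qquad
M=C^*(1,\omega).
$$
By induction on $n$, multiplication $M^{\otimes n}\to M_n$ is continuous.

\begin{lemma}\label{block}
For every $\delta>0$,
$$
\limsup_{n\to\infty}\frac1{nk}
P\Big(\sum_{j=0}^{n-1}\beta^j(K),\bigcup_{j=0}^{n-1}\beta^j(\omega);\delta\Big)
\le Q_\alpha(H)+\eta_k+\frac{p\|H\|+2}k .
$$
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ with $3\eps+\|a\|\eps^2<\delta$ for all $a\in\omega$.
Apply Lemma~\ref{crude}, and put
$D=\sum_{r\in R}\lceil d_re^{2\|K\|}\rceil$. Partition $\{1,\dots,D\}$ into
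sets $T_r$, $r\in R$, with $|T_r|\ge d_re^{2\|K\|}$. Then apply
Lemma~\ref{charts} with this $D$.

For a chart $l$ and a representation $\sigma$ of $M$ we define a set of
letters $\Lambda_l(\sigma)\subset R\sqcup I_l\sqcup\{*\}$. To each letter
$x\in\Lambda_l(\sigma)$ we attach a u.c.p.\ map
$\rho_{\sigma,x}\colon\sigma(M)\to\Mat_{d_x}$ and a completely positive map
$\psi_{\sigma,x}\colon\Mat_{d_x}\to B(\H_\sigma)$.
\begin{itemize}
\item If $\sigma(u_l)\ne0$, the only letter is $r(\sigma)$, with the maps
of Lemma~\ref{crude}.
\item If $\sigma(u_l)=0$, the letters are $*$ and those $i\in I_l$ with
$\sigma\circ\psi_i\ne0$. For such $i$ take the compression by the isometry
in (a), and the map $\sigma\circ\psi_i$. For $*$ take $d_*=1$, an
arbitrary state, and the map $1\mapsto1-\sigma(h_l)$.
\end{itemize}
In both cases $\sum_x\psi_{\sigma,x}(1)=1$.

Let $\Omega_l$ be the union of the sets $\prod_j\Lambda_l(\sigma_j)$ over
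the admissible tuples from Lemma~\ref{product}. For each $w\in\Omega_l$ fix
one tuple $\vec\sigma^{\,w}$ producing it. Put
$$
B=\bigoplus_l\bigoplus_{w\in\Omega_l}\bigotimes_j\Mat_{d_{w_j}},
$$
and let $\rho\colon M_n\to B$ have the $(l,w)$-component
$\bigotimes_j(\rho_{\sigma_j^w,w_j}\circ\sigma^w_j)$. This is defined on
$M_n$ by admissibility. For every tuple $\vec\sigma$ define a u.c.p.\ map
$B\to B(\bigotimes_j\H_{\sigma_j})$ by
$$
\psi_{\vec\sigma}((b_{l,w}))=\sum_l\lambda_l
\sum_{w\in\prod_j\Lambda_l(\sigma_j)}
\Big(\bigotimes_j\psi_{\sigma_j,w_j}\Big)(b_{l,w}),
$$
and let $\psi$ be the direct sum of these maps.

We check that $\psi\rho$ approximates $\beta^j(a)$ for $a\in\omega$. Put
$a_*=0$. Let $\tilde a\in B$ have $a_{w_j}$ in the $j$-th tensor factor of
each summand, and let $q\in B$ be the unit of the summands with $w_j=*$.
Then
$$
\pm(\rho(\beta^j(a))-\tilde a)\le\eps+\|a\|q .
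$$
Fix $\vec\sigma$, and write $\sum'$ for a sum over the $l$ with
$\sigma_j(u_l)=0$. For such $l$ we have $\sigma_j(b_l)=\sigma_j(c_l)$, so
$\sum'\lambda_l\sigma_j(b_l)\le\eps^2$. Hence
$\psi_{\vec\sigma}(q)=\sum'\lambda_l\sigma_j(1-h_l)\le\eps^2$. By operator
convexity of the square we also get
$$
\Big\|{\sum}'\lambda_l\,\sigma_j\Big(a-\sum_{i\in I_l}\psi_i(a_i)\Big)\Big\|
\le\eps .
$$
The remaining $l$ contribute at most $\eps$ to
$\|\psi_{\vec\sigma}(\tilde a)-\sigma_j(a)\|$, by Lemma~\ref{crude}. The
total error is thus at most $3\eps+\|a\|\eps^2<\delta$. By (P1) and
Lemma~\ref{product}, the quantity $P(\,\cdot\,)$ in the statement is at
most $\log\sum_lZ_{l,n}$, where
$$
Z_{l,n}=\sum_{w\in\Omega_l}\prod_j
\Tr\,e^{-\rho_{\sigma^w_j,w_j}(\sigma^w_j(K))}.
$$

Fix $l$ and $w\in\Omega_l$. We replace each letter $w_j$ by a set of
letters of $F_l\sqcup\{*\}$, each carrying a state $\chi$ on
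$\sigma_j^w(M)$. The letter $*$ is kept, with its state. A letter
$i\in I_l$ is replaced by the letters $(i,s)$, with the vector states from
(a). A letter $r\in R$ is replaced by the letters $t\in T_r$, with the
vector states from (b). In each case
$$
\Tr\,e^{-\rho_{\sigma^w_j,w_j}(\sigma^w_j(K))}
\le e^{2\eps}\sum_\chi e^{-\chi(\sigma^w_j(K))}.
$$
For $*$ this is trivial. For $i$ it holds because $V^*\sigma^w_j(K)V$ is
within $\eps$ of the diagonal matrix $K_i$. For $r$ it holds because
$d_re^{\|K\|}\le|T_r|e^{-\|K\|}$.

A word $v$ obtained in this way determines $w$. The product of the states
attached to its letters is a state on $M_n$, which we extend to a state
$\phi_v$ on $A$. These states satisfy the hypothesis of Lemma~\ref{lower}
for the family $(e_x)_{x\in F_l}$. Since
$\|H^{(nk)}-\sum_j\beta^j(K)\|\le np\|H\|$, we have
$$
Z_{l,n}\le e^{n(2+p\|H\|)}\sum_ve^{-\phi_v(H^{(nk)})}.
$$
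The finite set of charts does not depend on $n$, so Lemma~\ref{lower}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (P2) and (P3) it suffices to show that
$P_\alpha(H,\omega_0;\delta)\le Q_\alpha(H)$ for $H$ and $\omega_0$ as
above. We remove the gaps between the blocks by averaging over translates,
as in \cite[Lemma~3.4]{NS}.

Take $k$ so large that $2p\|a\|/k<\delta/2$ for $a\in\omega_0$. Given $N$,
choose $n$ with $N+k\le nk<N+2k$. Suppose $(\rho,\psi,B)$ approximates
$\bigcup_{j<n}\beta^j(\omega)$ within $\delta/2$. Define maps into and out
of the direct sum of $k$ copies of $B$ by
$$
\rho'(a)=(\rho(\alpha^t(a)))_{0\le t<k},\qquad
\psi'((b_t))=\frac1k\sum_tU^{-t}\psi(b_t)U^t .
$$
If $a\in\omega_0$ and $0\le i<N$, then $\alpha^{i+t}(a)$ lies in
$\bigcup_{j<n}\beta^j(\omega)$ for all but $p-1$ values of $t$. So
$\psi'\rho'$ approximates $\alpha^i(a)$ within $\delta$. Furthermore
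$\|\alpha^t(H^{(N)})-\sum_{j<n}\beta^j(K)\|\le(2k+np)\|H\|$, whence
$$
\log\Tr\,e^{-\rho'(H^{(N)})}\le\log k+(2k+np)\|H\|
+\log\Tr_Be^{-\rho(\sum_{j<n}\beta^j(K))}.
$$
Lemma~\ref{block} now gives
$P_\alpha(H,\omega_0;\delta)\le Q_\alpha(H)+\eta_k+(2p\|H\|+2)/k$. Let
$k\to\infty$.
\end{proof}

\begin{corollary}\label{nuclear}
Let $A$ be a unital nuclear C$^*$-algebra, and suppose $(A,\alpha)$ has
locality. Then {\rm(\ref{VP})} holds for all $H\in A_{sa}$ in each of the
following cases.
\begin{itemize}
\item[\rm(i)] Every finite subset of $\A$ generates a nuclear
C$^*$-algebra. This is so under {\rm(F)}, and whenever $A$ is of type I.
\item[\rm(ii)] The tracial states separate the positive elements of $A$
from $0$.
\item[\rm(iii)] $A$ has no tracial state. In this case both sides are
infinite.
\item[\rm(iv)] $A$ has no nontrivial $\alpha$-invariant closed ideal, for
instance $A$ is simple.
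\end{itemize}
\end{corollary}

\begin{proof}
(i) The algebra $A_-$ is nuclear, so the locality is spatial.

(ii) For a tracial state $\tau$ the algebra $\pi_\tau(A)''$ is finite and
injective. Its subalgebra $\pi_\tau(A_-)''$ is the range of a conditional
expectation, so it is injective, hence semidiscrete. Therefore
multiplication of this subalgebra with its commutant is contractive for the
spatial norm. As $\bigoplus_\tau\pi_\tau$ is faithful, the locality is
spatial.

(iii) By weak$^*$ compactness some unital C$^*$-algebra $M$ generated by
finitely many elements of $\A$ has no tracial state, and so no finite
dimensional representation. Choose $k\ge2$ such that the algebras
$\alpha^{jk}(M)$ commute. Apply Lemma~\ref{charts} with $\omega=\{0\}$,
$\eps^2=1/2$ and any $D$. Then $c_l=(1-u_l)^2$, so for each representation
$\sigma$ the charts with $\sigma(u_l)\ne0$ have total weight at least $1/2$.

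For each $n$ take an admissible tuple. There is $l$ with
$\sigma_j(u_l)\ne0$ for at least $n/2$ indices $j$, and one $l$ works for
infinitely many $n$. By (b) we get at least $D^{n/2}$ words and states as
in Lemma~\ref{lower}. Hence $Q_\alpha(0)\ge(\log D)/2k-\eta_k$ for all
$D$. So $Q_\alpha\equiv\infty$, and (P3) applies.

(iv) If $A$ has a tracial state, it has an invariant one. The kernel of its
GNS-representation is an invariant ideal, so we are in case (ii).
Otherwise we are in case (iii).
\end{proof}

As in \cite{NS}, it follows that for all these systems the pressure is a
convex function of $H$.

\section{Examples}\label{s4}

We now show that the variational principle fails for general
asymptotically abelian systems, and for general exact systems with
locality.

\begin{theorem}\label{AF}
For every $h\in(0,\infty]$ there is a unital separable AF-system
$(A,\alpha)$, with a dense invariant $*$-subalgebra $\A$, such that
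\begin{itemize}
\item[\rm(i)] every finite subset of $\A$ generates a finite dimensional
C$^*$-algebra;
\item[\rm(ii)] $\|[\alpha^j(a),b]\|=O(\sqrt{\log|j|/|j|})$ as
$|j|\to\infty$, for all $a,b\in\A$;
\item[\rm(iii)] $ht(\alpha)=h$, while $\alpha$ has a unique invariant state
$\phi$, and $h_\phi(\alpha)=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{exact}
There is a unital separable exact system $(A,\alpha)$ with locality such
that $ht(\alpha)=\infty$, while $\alpha$ has a unique invariant state
$\phi$, and $h_\phi(\alpha)=0$.
\end{theorem}

Both examples describe isolated clusters of $2m$ widely spaced particles.
The particles have density zero, so invariant states do not see them. But
the relative position of their algebras encodes a permutation of $m$
letters, and a completely positive approximation has to remember most of
it. The counting argument is in the spirit of Pisier's work on quantum
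expanders \cite{P}.

Put $L_m=\lceil(\log m)/2h\rceil$ if $h<\infty$, and
$L_m=\lceil\sqrt{\log m}\,\rceil$ if $h=\infty$. Thus $L_m\to\infty$ and
$(\log m)/2L_m\to h$. From now on $m$ runs through an infinite set of
powers of $2$, $m\ge2$, so sparse that $2mL_m<L_{m'}$ whenever $m<m'$.
Suppose that for each $m$ and each permutation $\pi\in S_m$ we have
unitaries $v^a_{\pi,j}$ ($a=1,2$; $1\le j\le2m$) on a Hilbert space
$\H_m$. In the algebra
$$
\B=\prod_{m}\prod_{t\in\Z}\prod_{\pi\in S_m}B(\H_m)
$$
let $x^a_i$, $i\in\Z$, be the element whose $(m,t,\pi)$-component is
$v^a_{\pi,j}$ if $i=t+jL_m$ with $1\le j\le2m$, and $0$ otherwise. Let $\A$
be the unital $*$-algebra generated by these elements, and $A$ its closure.
Translation in $t$ gives an automorphism with $\alpha(x^a_i)=x^a_{i+1}$.

The projections $p_i=(x^a_i)^*x^a_i$ are central, and
\begin{equation}\label{density}
\Big\|\sum_{i=0}^{N-1}p_i\Big\|\le\sup_m\min(2m,N/L_m+1)=o(N).
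\end{equation}
So an invariant state vanishes on all $p_i$, hence on all nontrivial words
in the generators and their adjoints. It is therefore unique and
multiplicative, and its entropy is zero.

Let $A_N$ be the unital C$^*$-algebra generated by the $x^a_i$ with
$0\le i<N$. Only finitely many components have two or more particles in
$[0,N)$, since this forces $L_m<N$. In both examples the pairs
$(v^1_{\pi,j},v^2_{\pi,j})$ will generate canonically isomorphic algebras.
Hence $A_N$ is faithfully represented on finitely many components.

To bound the entropy from below, fix $m$ and $\delta\le1/8$, and put
$N=2mL_m+1$. Suppose $(\rho,\psi,B)$ approximates $x^1_i,x^2_i,p_i$ within
$\delta$ for $0\le i<N$. Extend $\rho$ to a u.c.p.\ map on $\B$. Let
$\Phi_\pi\colon\B\to B(\H_m)$ be the compression of $\psi\rho$ to the
component $(m,0,\pi)$, and let $1_\pi\in\B$ be the unit of this component.
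Write $\Phi_\pi=V^*\Pi(\cdot)V$ with $V$ an isometry and $\Pi$ a
representation. For $x=x^a_{jL_m}$ and $v=v^a_{\pi,j}$ we have
$|\Pi(x)V-Vv|^2\le2-\Phi_\pi(x)^*v-v^*\Phi_\pi(x)$, so
\begin{equation}\label{inter}
\|\Pi(x^a_{jL_m})V-Vv^a_{\pi,j}\|\le\sqrt{2\delta}.
\end{equation}
Let $d(\pi,\pi')$ be the number of $j$ with $\pi(j)\ne\pi'(j)$.

\begin{lemma}\label{count}
Suppose that $\kappa>0$, and for each $\pi$ there is a state $f_\pi$ on
$B(\H_m)$ with
$$
\sum_{\pi'}d(\pi,\pi')f_\pi(\Phi_\pi(1_{\pi'}))\le\kappa m .
$$
Then $\log\rank B\ge(1-4\kappa)m\log m-3m$.
\end{lemma}

\begin{proof}
By sparseness $\sum_{\pi'}1_{\pi'}=p_{L_m}p_{2mL_m}$. So this projection
has mass at least $1-2\delta\ge3/4$ in the state $f_\pi\circ\Phi_\pi$. Let
$q_\pi$ be the sum of the $1_{\pi'}$ with $d(\pi,\pi')\le4\kappa m$. By
Markov's inequality $f_\pi(\Phi_\pi(q_\pi))\ge1/2$. Every state on $B$ is
dominated by $\Tr_B$, so $\Tr_B(\rho(q_\pi))\ge1/2$. On the other hand
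$\sum_\pi q_\pi\le2^mm^{4\kappa m}$. Hence
$m!/2\le2^mm^{4\kappa m}\rank B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Take $h=\infty$. Let $g_1,g_2$ be free generators of $\F_2$, let
$\lambda,\lambda'$ be the left and right regular representations, and
$\H_m=\ell^2(\F_2)^{\otimes m}$. Let $v^a_{\pi,2j-1}$ be $\lambda(g_a)$
acting on the factor number $\pi(j)$, and let $v^a_{\pi,2k}$ be
$\lambda'(g_a)$ acting on the factor number $k$. Generators at different
sites commute, as do their adjoints, so the system has locality.

The algebra $C^*(\lambda,\lambda')$ of Akemann and Ostrand \cite{AO} is
exact. Indeed, let $E_1$ be generated by $\lambda(\F_2)$ and the
multiplications by continuous functions on the end compactification of
$\F_2$, and let $E_2$ be its conjugate under inversion. These algebras are
nuclear, contain the compact operators, and commute modulo them. So
$C^*(E_1,E_2)\supset C^*(\lambda,\lambda')$ is nuclear. Each $A_N$ embeds
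in a finite direct sum of tensor powers of $C^*(\lambda,\lambda')$. Hence
$A$ is exact.

Let $f_\pi$ be the vector state of $\xi=\delta_e^{\otimes m}$. Fix $j$, and
put $y_a=x^a_{(2j-1)L_m}x^a_{2\pi(j)L_m}$. The $\pi$-component of $y_a$
fixes $\xi$, so (\ref{inter}) gives
$\sum_a\|(1-\Pi(y_a))V\xi\|^2\le16\delta$. If $\pi'(j)\ne\pi(j)$, the
$\pi'$-components of $y_1,y_2$ generate a multiple of the regular
representation. By Kesten's formula for the norm, we then have
$\sum_a|1-y_a|^2\ge4-2\sqrt3>1/2$ on that component. So such $\pi'$ have
total mass at most $32\delta$. Summing over $j$, we see that
Lemma~\ref{count} applies with $\kappa=32\delta$. For small $\delta$ it
gives $N^{-1}\log\rank B\to\infty$ as $m\to\infty$.
\end{proof}

For Theorem~\ref{AF} the particles will be almost commuting qubits, or
overlapping qubits in the language of \cite{CRSV}. Let $\vartheta$ be a real
$m\times m$ matrix. A {\it $\vartheta$-family} consists of self-adjoint
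unitaries $X_j,Z_j,X'_k,Z'_k$ ($1\le j,k\le m$) such that
$$
X_jZ_j=-Z_jX_j,\qquad X'_kZ'_k=-Z'_kX'_k,\qquad
X'_kX_j=X_jX'_k\exp(i\vartheta_{jk}Z_jZ'_k),
$$
and all other pairs commute. Such a family exists on
$(\C^2)^{\otimes2m}$. Start with the usual Pauli operators, which form a
$0$-family, and replace $X_j$ by
$X_j\exp(\frac i2Z_j\sum_k\vartheta_{jk}Z'_k)$.

The next lemma is an uncertainty principle for these families.

\begin{lemma}\label{gap}
Consider a $\Delta$-family, where $\|\Delta\|\le2$ and
$|\Delta_{jk}|\le2/\sqrt m$. For a unit vector $\zeta$ put
$$
E=\frac1m\Big(\sum_j\|(1-X_j)\zeta\|^2+\sum_k\|(1-X'_k)\zeta\|^2\Big).
$$
Then $\sum_{j,k}\Delta_{jk}^2\le12m\sqrt E+4\sqrt m$.
\end{lemma}

\begin{proof}
Put $a_j=Z_j(1-X_j)$, $b_k=Z'_k(1-X'_k)$ and
$\Sigma=\sum_{j,k}\Delta_{jk}([b_k,a_j]\zeta,\zeta)$. We have
$$
\Big|\sum_{j,k}\Delta_{jk}(a_j\zeta,b_k^*\zeta)\Big|
\le\|\Delta\|\Big(\sum_j\|a_j\zeta\|^2\Big)^{1/2}\,2\sqrt m,
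$$
and similarly with $a$ and $b$ interchanged. So $|\Sigma|\le4m\sqrt{2E}$.
On the other hand
$$
[b_k,a_j]=X_jX'_k\,Z_jZ'_k\big(e^{i\Delta_{jk}Z_jZ'_k}-1\big),
$$
which differs from $i\Delta_{jk}X_jX'_k$ by at most $\Delta_{jk}^2/2$ in
norm. Also $|(X_jX'_k\zeta,\zeta)-1|\le\|a_j\zeta\|+\|b_k\zeta\|$. Therefore
$$
|\Sigma|\ge\sum_{j,k}\Delta_{jk}^2
-4\Big(\sum_j\|a_j\zeta\|+\sum_k\|b_k\zeta\|\Big)-4\sqrt m
\ge\sum_{j,k}\Delta_{jk}^2-4m\sqrt{2E}-4\sqrt m .
$$
Since $8\sqrt2<12$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AF}]
As $m$ is a power of $2$, there is an orthogonal $m\times m$ matrix $O$ with
entries $\pm m^{-1/2}$. Put $\vartheta^\pi_{jk}=O_{\pi(j)k}$, and take the
above $\vartheta^\pi$-family on $\H_m=(\C^2)^{\otimes2m}$. Let
$(v^1_{\pi,2j-1},v^2_{\pi,2j-1})=(X_j,Z_j)$ and
$(v^1_{\pi,2k},v^2_{\pi,2k})=(X'_k,Z'_k)$. Each $A_N$ is finite
dimensional, which gives (i). In a component of level $m$, two generators
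at a distance $j>0$ have a commutator of norm at most $m^{-1/2}$, and it is
zero unless $j\le2mL_m=O(m\log m)$. With the Leibniz rule this gives (ii).
It remains to compute $ht(\alpha)$.

\smallskip
{\it The lower bound.} Let $f_\pi$ be the normalized trace on $B(\H_m)$.
Regard $V$ as a unit vector in the space of operators from $\H_m$ to the
space of $\Pi$, with the normalized Hilbert-Schmidt norm. The component of
$V$ in the subspace $\K_{\pi'}$ of operators $W=\Pi(1_{\pi'})W$ has squared
norm $f_\pi(\Phi_\pi(1_{\pi'}))$. On $\K_{\pi'}$ the
$\vartheta^{\pi'}$-family acts from the left, through $\Pi$, and the
$\vartheta^\pi$-family acts from the right. Define
$$
\hat X_jW=X_jWX_j,\qquad\hat Z_jW=WZ_j,\qquad Y_jW=Z_jWZ_j,
$$
and define $\hat X'_k,\hat Z'_k,Y'_k$ in the same way. The self-adjoint
unitaries $Y_j,Y'_k$ commute with all these operators, and
$$
\hat X'_k\hat X_jW=\hat X_j\hat X'_k
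\Big(e^{i\vartheta^{\pi'}_{jk}Z_jZ'_k}\,W\,e^{-i\vartheta^\pi_{jk}Z_jZ'_k}\Big).
$$
Left multiplication by $Z_jZ'_k$ equals $Y_jY'_k\hat Z_j\hat Z'_k$. So on
the joint eigenspace $Y_j=s_j$, $Y'_k=s'_k$, the operators with hats form a
$\Delta$-family, where
$$
\Delta_{jk}=s_js'_k\vartheta^{\pi'}_{jk}-\vartheta^\pi_{jk}.
$$
This matrix satisfies the hypotheses of Lemma~\ref{gap}.

Let $\nu$ be the number of the signs $s_j,s'_k$ equal to $-1$. In the
unnormalized Hilbert-Schmidt norm we have
$\|\vartheta^{\pi'}-\vartheta^\pi\|_2^2=2d(\pi,\pi')$ and
$\|\vartheta^{\pi'}-\vartheta^\pi-\Delta\|_2^2\le4\nu$. Hence
$d(\pi,\pi')\le\|\Delta\|_2^2+4\nu$. For a unit vector $\zeta$ in the
eigenspace, Lemma~\ref{gap} gives
$$
\frac{d(\pi,\pi')}m\le12\sqrt{E(\zeta)}+E_Y(\zeta)+\frac4{\sqrt m}.
$$
Here $E$ is formed with the $\hat X_j,\hat X'_k$, and $E_Y=4\nu/m$ is the
same expression formed with the $Y_j,Y'_k$.

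Apply this to the normalized components of $V$ in all the eigenspaces in
all $\K_{\pi'}$, and sum with the squared norms of the components as
weights. By (\ref{inter}) the weighted sums of $E$ and of $E_Y$ are at most
$4\delta$. So the hypothesis of Lemma~\ref{count} holds with
$\kappa=24\sqrt\delta+4\delta+4/\sqrt m$. Divide its conclusion by
$N=2mL_m+1$, and let $m\to\infty$ and then $\delta\to0$. We obtain
$ht(\alpha)\ge h$.

\smallskip
{\it The upper bound.} Let $h<\infty$. Using conditional expectations onto
translates of the algebras $A_N$, we get
$ht(\alpha)\le\limsup N^{-1}\log\dim A_N$. Consider a component with $k$
particles in $[0,N)$. Define its {\it pattern} to be the positions of these
particles and, if $k\ge2$, the parity of the number of the first one and
the corresponding submatrix of $\vartheta^\pi$. The pattern determines
relations which allow at most $4^k$ linearly independent monomials. So
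$\dim A_N\le\sum4^k$, the sum being over the distinct patterns. By
(\ref{density}), $k=o(N)$ uniformly.

The positions form an arithmetic progression, so there are $O(N^3)$ choices
for them. If $k\ge2$ they determine $m$. For given positions the number of
patterns is at most $2\cdot2^{k^2}$, by counting signs. It is also at most
$2m\cdot m^{(k+1)/2}$, by specifying the number of the first particle and
the relevant values of $\pi$. If $k\le N^{1/3}$, the first bound is
$e^{o(N)}$. If $k>N^{1/3}$, we use the second bound together with
$\log m\le2hL_m$ and $(k-1)L_m\le N$, which give
$$
\frac{k+3}2\log m\le\frac{k+3}{k-1}\,hN=(h+o(1))N .
$$
Thus $ht(\alpha)\le h$.
\end{proof}

In these examples the invariant state is a character. We finish by showing
that the failure does not depend on this. In particular, locality cannot be
replaced by asymptotic abelianness in Corollary~\ref{nuclear}(ii) or (iv).
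The idea of obtaining zero entropy from small norms of sums along orbits
goes back to \cite{NST}, where the generators commute or anticommute.

\begin{theorem}\label{simple}
For every $\gamma\in(0,1/2)$ there is an automorphism $\alpha$ of a simple
unital AF-algebra $A$ such that
\begin{itemize}
\item[\rm(i)] $\|[\alpha^j(a),b]\|=O(|j|^{-\gamma})$ for all $a,b$ in a
dense invariant $*$-subalgebra;
\item[\rm(ii)] the only invariant state is a faithful trace $\tau$, and
$h_\tau(\alpha)=0$;
\item[\rm(iii)] $ht(\alpha)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\theta_l$, $l\ge1$, be independent random variables, uniformly
distributed on $[-l^{-\gamma},l^{-\gamma}]$, and put $\theta_0=0$,
$\theta_{-l}=-\theta_l$. Let $A_\theta$ be the universal C$^*$-algebra
generated by unitaries $u_j$, $j\in\Z$, with
$u_ju_k=e^{i\theta_{j-k}}u_ku_j$. Let $\tau$ be its canonical faithful
trace, and $\alpha(u_j)=u_{j+1}$. We take for $A$ the fixed point algebra
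of the flip $u_j\mapsto u_j^*$. Then (i) holds for polynomials in the
generators.

Almost surely $2\pi,\theta_1,\theta_2,\dots$ are rationally independent.
Then for $d\ge1$ no nontrivial monomial in $u_{-d},\dots,u_d$ commutes with
both $u_{-d}$ and $u_d$. So these unitaries generate a simple
noncommutative torus. By \cite[Theorem~0.4]{ELPW} the fixed point algebra
of the flip on a simple noncommutative torus is AF. It is simple by
\cite{Ki}, since the flip acts nontrivially on $K_1$ and hence is outer.
Thus $A$ is a simple AF-algebra.

\smallskip
(ii) Let $v$ be a nontrivial monomial and $v_j=\alpha^j(v)$. Then
$v_jv_k=e^{i\vartheta_{j-k}}v_kv_j$, where
$\vartheta_l=\sum_{|s|\le r}c_s\theta_{l+s}$ for some $r$ and integers $c_s$
with $c_0\ge1$. Choose $l_0>r$ and $C$ such that
$|\vartheta_l|\le Cl^{-\gamma}\le1$ for $l\ge l_0$. For such $l$ the
variable $\vartheta_l$ is symmetric, and
$\E\vartheta_l^2\ge l^{-2\gamma}/3$. For $|l|\ge l_0$ put
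$$
t_l=\tan(\vartheta_l/2),\qquad q_l=t_l/\E t_l^2,\qquad q'_l=1-q_lt_l,
$$
and for $|l|<l_0$ put $q_l=0$, $q'_l=1$.

The variables $q_l$, $l\ge l_0$, are centered, of size $O(l^\gamma)$, and
independent within each residue class modulo $2r+1$. The same is true of
the $q'_l$. Apply Hoeffding's inequality at $n^2$ equally spaced points of
the circle, and the Borel-Cantelli lemma. This shows that almost surely
$\sum_{|l|<n}q_lz^l$ and $\sum_{|l|<n}q'_lz^l$ are
$O(n^{1/2+\gamma}\sqrt{\log n})$, uniformly in $|z|=1$. So the $n\times n$
Toeplitz matrices $T=(q_{j-k})$ and $T'=(q'_{j-k})$ have norms $o(n)$. Fix
$\theta$ for which this holds for all $v$.

Let $y_j=b_jv_j$ with $|b_j|\le1$, and $y=\sum_{j<n}y_j$. For
$|j-k|\ge l_0$ we have $[y_k^*,y_j]=it_{j-k}(y_k^*y_j+y_jy_k^*)$. Hence
$$
y^*y+yy^*=\sum_{j,k}q'_{j-k}(y_k^*y_j+y_jy_k^*)
-i\sum_{j,k}q_{j-k}[y_k^*,y_j].
$$
Each of the four sums on the right is a product of a row, a scalar matrix
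and a column. So $\|y\|^2\le2n(\|T\|+\|T'\|)=o(n^2)$, uniformly in the
$b_j$. By density it follows that for every $x\in A$
\begin{equation}\label{mix}
\sup_\phi\sum_{j=0}^{n-1}|\phi(\alpha^j(x))-\tau(x)|=o(n),
\end{equation}
the supremum being over all states. Thus $\tau$ is the only invariant
state.

Let $\chi$ be a u.c.p.\ map from a finite dimensional C$^*$-algebra into
$A$. By subadditivity of Shannon entropy and convexity of relative entropy,
the expression (\ref{cnt}) for $\tau$ and $\chi$ is at most
$$
\sup_\phi\sum_{j<N}S(\phi\circ\alpha^j\circ\chi\,\|\,\tau\circ\chi).
$$
Since $\tau$ is faithful, all the states $\phi\circ\alpha^j\circ\chi$ are
supported under the support of $\tau\circ\chi$. On the set of such states
the relative entropy is bounded and continuous. By (\ref{mix}) the supremum
is $o(N)$, so $h_\tau(\alpha)=0$.

\smallskip
(iii) We tensor with the opposite algebra, as in \cite{KL}, and use a form
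of Nayak's bound for random access codes \cite{N}. Put
$a_j=(u_j+u_j^*)/2\in A$, so that $\tau(a_j^2)=1/2$. Suppose
$\rho\colon A\to B$ and $\psi\colon B\to A$ approximate
$a_0,\dots,a_{n-1}$ within $1/8$. As $A$ is nuclear,
$\mu(x\otimes y^{op})=\tau(xy)$ defines a state on $A\otimes A^{op}$. For
$s\in\{\pm1\}^n$ let $\beta_s$ be the automorphism of $A$ induced by
$u_j\mapsto s_ju_j$ for $0\le j<n$, the other generators being fixed.

The state $\mu\circ(\beta_s\psi\otimes\psi^{op})$ on $B\otimes B^{op}$ takes
a value at least $1/4$ on $s_jT_j$, where
$T_j=\rho(a_j)\otimes\rho(a_j)^{op}$. So $\sum_js_jT_j$ has an eigenvalue
at least $n/4$, for every $s$. Now average over $s$, and apply the
Golden-Thompson inequality to one summand at a time, as in \cite{AW}. Since
the $T_j$ are self-adjoint contractions, we get
$$
e^{n/16}\le\E_s\Tr\exp\Big(\frac14\sum_js_jT_j\Big)
\le(\rank B)^2\cosh(1/4)^n\le(\rank B)^2e^{n/32}.
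$$
By (P1) it follows that $ht(\alpha)\ge1/64$.
\end{proof}

\begin{thebibliography}{ELPW}

\bibitem[AW]{AW} R. Ahlswede and A. Winter, {\it Strong converse for
identification via quantum channels}, IEEE Trans. Inform. Theory {\bf 48}
(2002), 569--579.

\bibitem[AO]{AO} C. A. Akemann and P. A. Ostrand, {\it On a tensor product
C$^*$-algebra associated with the free group on two generators}, J. Math.
Soc. Japan {\bf 27} (1975), 589--599.

\bibitem[B]{B} N. P. Brown, {\it Topological entropy in exact
C$^*$-algebras}, Math. Ann. {\bf 314} (1999), 347--367.

\bibitem[BO]{BO} N. P. Brown and N. Ozawa, {\it C$^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[CRSV]{CRSV} R. Chao, B. W. Reichardt, C. Sutherland and T. Vidick,
{\it Overlapping qubits}, arXiv:1701.01062.

\bibitem[CNT]{CNT} A. Connes, H. Narnhofer and W. Thirring, {\it Dynamical
entropy of C$^*$-algebras and von Neumann algebras}, Commun. Math. Phys.
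{\bf 112} (1987), 691--719.

\bibitem[ELPW]{ELPW} S. Echterhoff, W. L\"uck, N. C. Phillips and
S. Walters, {\it The structure of crossed products of irrational rotation
algebras by finite subgroups of $SL_2(\Z)$}, J. Reine Angew. Math.
{\bf 639} (2010), 173--221.

\bibitem[HKW]{HKW} I. Hirshberg, E. Kirchberg and S. White,
{\it Decomposable approximations of nuclear C$^*$-algebras}, Adv. Math.
{\bf 230} (2012), 1029--1039.

\bibitem[K]{K} D. Kerr, {\it Pressure for automorphisms of exact
C$^*$-algebras and a noncommutative variational principle}, Ph.D. thesis,
University of Toronto, 2001.

\bibitem[KL]{KL} D. Kerr and H. Li, {\it Positive Voiculescu-Brown entropy
in noncommutative toral automorphisms}, Ergodic Theory Dynam. Systems
{\bf 26} (2006), 1819--1837.

\bibitem[KP]{KP} D. Kerr and C. Pinzari, {\it Noncommutative pressure and
the variational principle in Cuntz-Krieger-type C$^*$-algebras}, J. Funct.
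Anal. {\bf 188} (2002), 156--215; arXiv:math/0010294.

\bibitem[Ki]{Ki} A. Kishimoto, {\it Outer automorphisms and reduced crossed
products of simple C$^*$-algebras}, Commun. Math. Phys. {\bf 81} (1981),
429--435.

\bibitem[M]{M} H. Moriya, {\it Variational principle and the dynamical
entropy of space translation}, Rev. Math. Phys. {\bf 11} (1999),
1315--1328.

\bibitem[NST]{NST} H. Narnhofer, E. St{\o}rmer and W. Thirring,
{\it C$^*$-dynamical systems for which the tensor product formula for
entropy fails}, Ergodic Theory Dynam. Systems {\bf 15} (1995), 961--968.

\bibitem[N]{N} A. Nayak, {\it Optimal lower bounds for quantum automata and
random access codes}, Proc. 40th FOCS (1999), 369--376.

\bibitem[NS]{NS} S. Neshveyev and E. St{\o}rmer, {\it The variational
principle for a class of asymptotically abelian C$^*$-algebras}, Commun.
Math. Phys. {\bf 215} (2000), 177--196; arXiv:math/0004077.

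\bibitem[NS2]{NS2} S. Neshveyev and E. St{\o}rmer, {\it Dynamical entropy in
operator algebras}, Springer, 2006.

\bibitem[P]{P} G. Pisier, {\it Quantum expanders and geometry of operator
spaces}, J. Eur. Math. Soc. {\bf 16} (2014), 1183--1219.

\bibitem[ST]{ST} J.-L. Sauvageot and J.-P. Thouvenot, {\it Une nouvelle
d\'efinition de l'entropie dynamique des syst\`emes non commutatifs},
Commun. Math. Phys. {\bf 145} (1992), 411--423.

\bibitem[V]{V} D. Voiculescu, {\it Dynamical approximation entropies and
topological entropy in operator algebras}, Commun. Math. Phys. {\bf 170}
(1995), 249--281.

\bibitem[W]{W} P. Walters, {\it An introduction to ergodic theory},
Springer, 1982.

\end{thebibliography}

\end{document}
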